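\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{Remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\J}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\allowdisplaybreaks

\title{Connection Formula and Determinant Formula\\ for the Jackson Integral of a Symmetric Quiver}
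\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Jackson integral of type $A_n$ belongs to the quiver with one vertex and one loop. We extend the connection formula and the determinant formula of Ito and Noumi to every framed symmetric quiver and every dimension vector, with an independent parameter on each arrow. The reference cycles are indexed by forests with freely chosen nodes. The determinant is an explicit product. Its numerator runs over closed walks, and the exponents in its denominator are given by the Donaldson--Thomas invariants of the quiver.
\end{abstract}

\section{Introduction}

Let $0<|q|<1$ and fix a square root $h$ of $q$. We write $(u)_\infty=\prod_{l\ge0}(1-uq^l)$, $(u_1,\dots,u_r)_\infty=\prod_j(u_j)_\infty$ and $\theta(u)=(u,q/u)_\infty$. The bracket $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise. Ramanujan's ${}_1\psi_1$ sum \cite[(5.2.1)]{GR} can be put in the form
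\begin{equation}\label{eq:Ram}
\sum_{\nu\in\Z}(-h)^{\nu^2}(\zeta z)^\nu\big(q^{1+\nu}pz,\,q^{1-\nu}\bar p/z\big)_\infty
=\frac{(q,\,qp\bar p)_\infty\,\theta(h\zeta z)}{(h\zeta\bar p,\,hp/\zeta)_\infty},
\end{equation}
and Slater's transformation \cite[(5.4.3)]{GR} expands a general ${}_s\psi_s$ series in $s$ others. Ito and Noumi \cite{IN} generalized both to the Jackson integral of
\begin{equation}\label{eq:IN}
\prod_{i=1}^n z_i^\alpha\prod_{m=1}^s\frac{(qz_i/a_m)_\infty}{(b_mz_i)_\infty}
\prod_{j<k}z_j^{2\tau-1}(z_j-z_k)\frac{(qt^{-1}z_k/z_j)_\infty}{(tz_k/z_j)_\infty},\qquad t=q^\tau .
\end{equation}
Their main results are a connection formula and a determinant formula of size $\binom{s+n-1}{n}$. For this integrand, a determinant of contour integrals had been evaluated by Tarasov and Varchenko \cite{TV}, and a bilinear identity was found by Tarasov \cite{Ta}. The difference systems for $s=2$ were later made explicit by Ito \cite{It}. Type $BC_n$ is treated in \cite{AI,IN16}. For Nakajima varieties, where the parameters of opposite arrows have a fixed product, difference equations and their monodromy are described in \cite{OS,AO}.

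In \eqref{eq:IN} a single family of variables interacts through a single parameter. We prove both formulas for any number of families and any pattern of interactions between them. We know of no earlier evaluation of the determinant in this generality.

Let $Q$ be a quiver with finite vertex set $I$ and $m_{ij}=m_{ji}$ arrows from $i$ to $j$, loops being allowed. Fix $d,w\in\N^I$ and put $M=(m_{ij})$ and $n=|d|=\sum_id_i$. Add a vertex $\infty$, with $w_i$ arrows $\infty\to i$, called \emph{entrances}, and $w_i$ arrows $i\to\infty$, called \emph{exits}. Every arrow $e$ has its own parameter $p_e\in\C$, and $p_\pi$ denotes the product of the parameters along a walk $\pi$. The variables $z_v$ are indexed by $V=\{(i,k)\mid i\in I,\ 1\le k\le d_i\}$, and $i$ is the \emph{colour} of $(i,k)$. With $d_\infty=1$ and $z_{\infty,1}=z_\infty=1$ we set
\[
\Psi(z)=\Psi_p(z)=\prod_{e\colon i\to j}\ \prod_{k=1}^{d_i}\prod_{l=1}^{d_j}\big(qp_ez_{j,l}/z_{i,k}\big)_\infty ,
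\]
where $e$ runs over all arrows, including entrances and exits.

Let $\Gamma$ be the graph on $V\cup\{\infty\}$ with $m_{ij}$ edges between two distinct points of colours $i,j$, and $w_i$ edges between $\infty$ and a point of colour $i$. Let $\Gamma_0$ be its restriction to $V$. Define the symmetric matrix $B$ by $(\nu,B\nu)=\sum_{\{u,v\}}(\nu_u-\nu_v)^2$, summed over the edges, with $\nu_\infty=0$. Vectors indexed by $I$ are also regarded as vectors indexed by $V$, through the colour. For $\zeta\in(\C^*)^I$ put $A_\nu(z)=\zeta^\nu z^{B\nu}(-h)^{(\nu,B\nu)}$. The \emph{regularized Jackson integral} of $Q$ is
\begin{equation}\label{eq:J}
\J{\varphi}{z}=\sum_{\nu\in\Z^V}A_\nu(z)\,\varphi(zq^\nu)\,\Psi(zq^\nu).
\end{equation}
Since $(qpy,q\bar p/y)_\infty=\theta(y/\bar p)\,(qpy)_\infty/(y/\bar p)_\infty$, this is a Jackson integral of the same shape as that of \eqref{eq:IN}, with theta and power factors removed. The value $p_e=0$ is allowed. It gives the confluent cases, in which the numbers of factors belonging to $i\to j$ and to $j\to i$ differ.

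Skew-symmetry always refers to the group $\fS=\prod_i\fS_{d_i}$. Let $\cH$ be the space of skew-symmetric holomorphic functions on $(\C^*)^V$ such that
\begin{equation}\label{eq:qp}
f(z)=A_\nu(z)f(zq^\nu)\qquad(\nu\in\Z^V).
\end{equation}

\begin{Lemma}\label{lem:intro}
Let $\Gamma$ be connected and let $\varphi$ be a skew-symmetric Laurent polynomial. Then \eqref{eq:J} converges for small $p$ and belongs to $\cH$. It continues meromorphically to all $(p,\zeta)$.
\end{Lemma}

This is proved in Section~\ref{sec:3}. We next describe the reference points. A \emph{path} is a walk of positive length that starts at $\infty$ and does not return to it. Its colour is its endpoint, and $c\sim v$ means that $c$ and $v$ have the same colour. Removing the last arrow of $c$ gives its parent $c^-$, which is $\infty$ if $c$ is an entrance. A \emph{forest} is a finite set $F$ of paths with $v^-\in F\cup\{\infty\}$ for all $v\in F$. We put
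\[
\bar F=\{c\mid c^-\in F\cup\{\infty\}\},\qquad \partial F=\bar F\setminus F .
\]
The vector $\dim F\in\N^I$ counts the paths of each colour in $F$. Let $\cF(d)$ be the set of forests of dimension $d$, and let $r(d)=|\cF(d)|$.

Fix a total order on $\infty$ and the paths such that $c^-<c$. Choose a \emph{node} $x_c\in\C^*$ for each path, and put $x_\infty=1$. For $F\in\cF(d)$ we identify $V$ with $F$ by listing the paths of each colour in increasing order, and set $x_F=(x_v)_{v\in F}$. Write $F\prec G$ if the least element of the symmetric difference of $F$ and $G$ lies in $F$. Define
\[
S_F(z)=\mathcal A\prod_{(v,c)\in\Pi_F}\theta\Big(\kappa_{v,c}\,\frac{z_v\,x_{c^-}}{z_{c^-}\,x_c}\Big),\qquad
\Pi_F=\{(v,c)\in F\times\bar F\mid c\sim v,\ c^-<v\},
\]
where $\mathcal A$ is the alternating sum over $\fS$. Here $\kappa_{v,c}=1$ for $c\ne v$, and
\[
\kappa_{u,u}=\zeta^{\dim F_u}\prod_{(v,c)\in\Pi_F}(hx_c/x_{c^-})^{[v\in F_u]-[c^-\in F_u]},
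\]
where $F_u$ consists of $u$ and its descendants in $F$. We abbreviate $U_{FG}=S_F(x_G)$.

\begin{Theorem}[connection formula]\label{thm:conn}
Let $\Gamma$ be connected. Then $\dim\cH=r(d)$ and
\begin{equation}\label{eq:UFF}
U_{FF}=\prod_{v\in F}\theta(\kappa_{v,v})\prod_{(v,c)\in\Pi_F,\ c\ne v}\theta(x_v/x_c).
\end{equation}
If these numbers are nonzero, then every $f\in\cH$, in particular $f(z)=\J{\varphi}{z}$, satisfies
\[
f(z)=\sum_{F\in\cF(d)}f(x_F)E_F(z),\qquad
E_F(z)=\sum_{F=F_0\prec\dots\prec F_l}(-1)^l\,\frac{U_{F_0F_1}\cdots U_{F_{l-1}F_l}}{U_{F_0F_0}\cdots U_{F_lF_l}}\,S_{F_l}(z),
\]
where the last sum is over all chains in $\cF(d)$ with $l\ge0$.
\end{Theorem}

The determinant formula needs a substitute for the Schur functions of \cite{IN}. Choose $\delta\in\R^I$ with $2(\delta,\beta)\notin\Z$ for all $0\ne\beta\in\N^I$, $\beta\le d$. For $S\subset V$ write $y(S)=\sum_{v\in S}y_v$, and let $\cut(S)$ be the number of edges of $\Gamma$ with exactly one end in $S$. The \emph{window} is
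\[
X=\big\{\chi\in\Z^V\ \big|\ |\chi(S)-\delta(S)|<\tfrac12\cut(S)\ \text{for all }\emptyset\ne S\subset V\big\}.
\]
Let $\cW$ be the space of skew-symmetric Laurent polynomials with exponents in $X$.

For $0\ne\beta\in\N^I$ put $\sigma(\beta)=(\beta,M\beta)$ and $\eta_\beta=(-1)^{|\beta|+\sigma(\beta)}$. Let $\tau(\beta)=\sum_T\prod_{\{i,j\}\in T}m_{ij}\beta_i\beta_j$, summed over all trees $T$ whose vertex set is the support of $\beta$. Define numbers $\Omega_\beta$ recursively by
\begin{equation}\label{eq:DT}
\sum_{k\beta=\gamma}\frac{\eta_\beta^{k-1}\,\Omega_\beta}{k^2}
=\tau(\gamma)\prod_{i\colon\gamma_i>0}\frac1{\gamma_i^2}\binom{(M\gamma)_i-1}{\gamma_i-1},
\end{equation}
where $k$ runs over positive integers. They vanish unless the support of $\beta$ is connected, and they are nonnegative integers by Appendix~\ref{app}. These are the numerical Donaldson--Thomas invariants of $Q$ (see \cite{Re12,RRT,Re24}), but we use only their definition \eqref{eq:DT}.

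Now let $k\ge1$ and $k\beta\le d$. Let $l_\beta$ be the integer determined by
\[
2(\delta,\beta)<l_\beta<2(\delta,\beta)+2,\qquad l_\beta\equiv\big(\beta,\,w+M(d-\beta)\big)\pmod 2 .
\]
With $\beta_\infty=0$, and for a forest $G$, put
\[
P^+_{\beta,k}=\prod_{e\colon i\to j}p_e^{\beta_i(d_j-k\beta_j)},\qquad
P^-_{\beta,k}=\prod_{e\colon i\to j}p_e^{(d_i-k\beta_i)\beta_j},\qquad
\xi_{G,\beta}=\prod_{c\in\bar G}x_c^{\beta_c}\prod_{v\in G}x_v^{-(M\beta)_v},
\]
where a path used as an index stands for its colour. Finally, set
\begin{align}
\cN&=\prod_{F\in\cF(d)}\prod_{v\in F}\Bigg(\prod_{\substack{b\text{ exit at}\\ \text{the end of }v}}(qp_vp_b)_\infty
\prod_{\substack{c\in\partial F,\ c\sim v\\ c\text{ descends from }v}}(qp_c/p_v)_\infty\Bigg),\label{eq:N}\\
C&=\cN\prod_{k\beta\le d}\big(h^{l_\beta}\zeta^\beta P^+_{\beta,k},\ h^{2-l_\beta}\zeta^{-\beta}P^-_{\beta,k}\big)_\infty^{-\eta_\beta^{k-1}\Omega_\beta\,r(d-k\beta)},\label{eq:C}\\
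R&=\prod_{F\in\cF(d)}\prod_{v\in F}\Bigg((q)_\infty\prod_{\substack{c\in\bar F\\ c\sim v,\ c<v}}\Big(\frac{qx_v}{x_c},\frac{qx_c}{x_v}\Big)_\infty\Bigg)
\prod_{k\beta\le d}\ \prod_{G\in\cF(d-k\beta)}\theta\big(h^{l_\beta}\zeta^\beta\xi_{G,\beta}\big)^{\eta_\beta^{k-1}\Omega_\beta}.\label{eq:R}
\end{align}
In \eqref{eq:N}, $p_c/p_v$ means the monomial of the closed walk from $v$ to $c$. The product $C$ does not involve the nodes, and $R$ does not involve $p$.

\begin{Theorem}[determinant formula]\label{thm:det}
Let $\Gamma$ be connected. Then $\dim\cW=r(d)$, and for any basis $\{\varphi_j\}$ of $\cW$ we have the identity of meromorphic functions
\begin{equation}\label{eq:det}
\det\big(\J{\varphi_j}{x_F}\big)_{j,F}=C\,R\,\det\big(\varphi_j(x_F)\big)_{j,F}.
\end{equation}
Up to a nonzero constant and a monomial in the nodes, $\det(\varphi_j(x_F))$ is the product of $x_c-x_v$ over all $F\in\cF(d)$, $v\in F$ and $c\in\bar F$ with $c\sim v$, $c<v$.
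\end{Theorem}

In particular, the case $p=0$ decides exactly when the points $x_F$ interpolate $\cH$: the holomorphic function $R\det(\varphi_j(x_F))$ must not vanish.

\begin{Example}[one loop]
Take one vertex with one loop, $d=n$ and $w=s$. Give the loop, the entrances and the exits the parameters $t^{-1}$, $a_m^{-1}$ and $b_m^{-1}$. Put $h^{n+s-1}\zeta=q^\alpha t^{n-1}b_1\cdots b_s$, and let $\delta$ be slightly larger than $(n+s-2)/2$. Then $\cW$ is spanned by the products of $\Delta(z)=\prod_{j<k}(z_j-z_k)$ with the Schur functions $s_\lambda$, $\lambda_1\le s-1$. The series $\J{s_\lambda\Delta}{z}$ is the regularized integral of \cite{IN} multiplied by $(1-q)^{-n}(q/t)_\infty^n\prod_{j<k}z_j\theta(z_k/z_j)$. (Here the regularizing factor contains $\theta(z_k/z_j)/\theta(tz_k/z_j)$, as in Sections~3 and~6 of \cite{IN}.) Forests are compositions of $n$ with $s$ parts, and $\Omega_\beta=[\beta=1]$. Hence
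\[
C=\prod_{k=1}^n\Bigg[\frac{(qt^{-k})_\infty^s\prod_{i,j}(qt^{1-k}/a_ib_j)_\infty}{\big(q^\alpha t^{k-1},\ q^{1-\alpha}t^{k+1-2n}/\prod_ia_ib_i\big)_\infty}\Bigg]^{\binom{s+n-k-1}{n-k}}.
\]
Choose the nodes $x_m,x_mt,x_mt^2,\dots$ along the $m$th entrance. Then Theorem~\ref{thm:conn} is the expansion of \cite[Theorem~1.2]{IN}, with the coefficients written differently. Inserting the value of $\det(s_\lambda(x_\mu))$ quoted in \cite[Section~6]{IN} into \eqref{eq:det} gives \cite[Theorem~1.5]{IN}. For $n=s=1$ we recover \eqref{eq:Ram}.
\end{Example}

\begin{Example}[two loops]
Take loops with parameters $t_1,t_2$, one entrance $a$, one exit $b$, $d=2$ and small $\delta>0$. Then $\cW$ is spanned by $z_1-z_2$ and $z_1/z_2-z_2/z_1$. We have $\Omega_1=\Omega_2=1$, $\eta_1=-1$, and
\[
C=\frac{(qab,qt_1t_2)_\infty^2\,(qt_1,qt_2)_\infty^3\,(qabt_1,qabt_2,qt_1^2,qt_2^2,h\zeta b,ha/\zeta)_\infty}{(h\zeta bt_1t_2,\ hat_1t_2/\zeta,\ q\zeta^2b^2,\ a^2/\zeta^2)_\infty}.
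\]
\end{Example}

\begin{Example}[no symmetry]
If all $d_i=1$, then $\Gamma$ is an arbitrary connected graph. The number $\Omega_\beta$ counts the spanning trees of the subgraph induced on the support of $\beta$, and $r(d-\beta)$ counts those of its complement in $\Gamma$. For the complete graph this covers \eqref{eq:IN} with nonsymmetric $\varphi$ and with independent parameters for all factors.
\end{Example}

\begin{Remark}
Several ingredients come from other work. The forests index the cells of noncommutative Hilbert schemes \cite{ER,FM}. The window, and the idea of reducing to it by shrinking a zonotope, are those of \cite{SV,HS}. That this zonotope is a Voronoi cell goes back to \cite{BHN}. The functions $S_F$ are modelled on the elliptic weight functions of \cite{TV} and the stable envelopes of \cite{AO}. Counts of Donaldson--Thomas invariants by cyclic classes or by lattice points, akin to Appendix~\ref{app}, occur in \cite{Re12,RRT}. We do not treat other root systems, and we do not determine the span of the integrals at the zeros of $C$.
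\end{Remark}

The evaluation in \cite{IN} combines an explicit difference system in $\alpha$ with asymptotics. We use instead an exact deletion--contraction relation, which holds when an entrance and an exit have reciprocal parameters. Section~\ref{sec:2} constructs the interpolation functions and proves Theorem~\ref{thm:conn}. Section~\ref{sec:3} locates the possible zeros and poles of the determinant. Section~\ref{sec:4} contains the recurrence relations, and Section~\ref{sec:5} proves Theorem~\ref{thm:det}. The count that produces the numbers $\Omega_\beta$ is carried out in Appendix~\ref{app}.

\section{The elliptic Lagrange interpolation functions of a quiver}\label{sec:2}

A vertex with $d_i=0$ affects none of the objects above, and we discard it whenever it occurs. For $d=0$ we have $\cH=\cW=\C$, and all statements are trivial. We write $\Lambda_p\varphi=\J{\varphi}{\cdot}$. This operator commutes with $\fS$.

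\subsection{The window}

Let $1_S\in\Z^V$ be the indicator vector of $S$. To an edge $\{u,v\}$ attach the vector $\mu=\pm(1_{\{u\}}-1_{\{v\}})$, where $1_{\{\infty\}}=0$. Put
\[
Z=\Big\{\sum_\mu t_\mu\mu\ \Big|\ |t_\mu|\le\tfrac12\Big\},\qquad \|\nu\|=\sum_\mu|(\mu,\nu)| .
\]
The support function of $Z$ is $\frac12\|\nu\|$. It is linear on each cone on which the order of the $\nu_v$, $v\in V\cup\{\infty\}$, is fixed, and these cones are spanned by vectors $\pm1_S$. So $Z$ is defined by $|y(S)|\le\frac12\cut(S)$. By the choice of $\delta$, no lattice point lies on the boundary of $\delta+Z$, and $X=(\delta+Z)\cap\Z^V$.

In terms of the Laurent coefficients of $f$, condition \eqref{eq:qp} reads
\begin{equation}\label{eq:coef}
f_{\chi+B\nu}=\zeta^\nu q^{(\chi,\nu)}(-h)^{(\nu,B\nu)}f_\chi .
\end{equation}

\begin{Lemma}\label{lem:window}
Let $\Gamma$ be connected. For every $\zeta$, the functions $\Lambda_0z^\chi$, $\chi\in X$, form a basis of the space $\widetilde\cH$ of all holomorphic solutions of \eqref{eq:qp}. In particular $\Lambda_0\colon\cW\to\cH$ is bijective. Its inverse discards the Laurent terms outside $X$.
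\end{Lemma}

\begin{proof}
The matrix $B$ is positive definite. Replacing $\chi$ by $\chi+B\nu$ increases $(\chi-\delta,B^{-1}(\chi-\delta))$ by $2(\chi-\delta,\nu)+(\nu,B\nu)$. If $\chi\in X$, this is positive for all $\nu\ne0$, because $(\nu,B\nu)\ge\|\nu\|$. If $\chi\notin X$, it is negative for some $\nu=\pm1_S$. Thus $X$ is a set of representatives of $\Z^V/B\Z^V$, and the assertion follows from \eqref{eq:coef}.
\end{proof}

\subsection{Deletion and contraction}

Let $e$ be an entrance of colour $i$ and let $x\in\C^*$. With $\epsilon_i\in\Z^I$ the unit vector, define two new sets of data for $Q$:
\begin{align*}
&d'=d, && w'=w-\epsilon_i, && \delta'=\delta-\tfrac12\epsilon_i, && \zeta'_j=(hx)^{[j=i]}\zeta_j,\\
&d''=d-\epsilon_i, && w''=w'+M\epsilon_i, && \delta''=\delta', && \zeta''_j=x^{-m_{ij}}\zeta'_j .
\end{align*}
Primes will mark the objects attached to them. The primed paths are the paths that do not begin with $e$. The doubly primed paths are all paths other than $e$, the children of $e$ being the new entrances. Sorting forests according to whether they contain $e$ gives, with $r=r(d)$,
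\begin{equation}\label{eq:r}
r=r'+r'' .
\end{equation}
Define
\[
\iota\varphi=\varphi\prod_{k=1}^{d_i}(1-z_{i,k}/x),\qquad
\res\varphi=\varphi|_{z_{i,1}=x}\Big/\prod_{k=2}^{d_i}(1-z_{i,k}/x),
\]
and define $\iota_\theta$ and $\res_\theta$ in the same way with $\theta(z_{i,k}/x)$ in place of $1-z_{i,k}/x$.

\begin{Lemma}\label{lem:exact}
The following sequences are exact:
\[
0\to\cW'\xrightarrow{\ \iota\ }\cW\xrightarrow{\res}\cW'',\qquad
0\to\cH'\xrightarrow{\iota_\theta}\cH\xrightarrow{\res_\theta}\cH''.
\]
\end{Lemma}

\begin{proof}
By skew-symmetry, $f|_{z_{i,1}=x}$ vanishes on $z_{i,k}=x$ for $k\ge2$. If it vanishes identically, then $f$ vanishes on $z_{i,k}=x$ for all $k$. For $f\in\cH$ the same holds on $z_{i,k}\in xq^\Z$. So the required divisions are possible, and only the target spaces have to be checked.

Suppose that $S$ contains $m$ points of colour $i$. Then $\cut'(S)=\cut(S)-m$, and also $\cut''(S)=\cut(S)-m$ if $(i,1)\notin S$. Division by the linear factors preserves the minimum of $\chi(S)$ over the exponents and lowers the maximum by $m$. This gives the first sequence. The second follows from
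\begin{equation}\label{eq:theta}
\theta(az^\mu)=(a/h)^{k}z^{k\mu}(-h)^{k^2}\,\theta\big(a(zq^\nu)^\mu\big),\qquad k=(\mu,\nu),
\end{equation}
and from the fact that, for $\nu_{i,1}=0$, the exponent of $z_{i,1}$ in $z^{B\nu}$ is $-\sum_{j,l}m_{ij}\nu_{j,l}$.
\end{proof}

\subsection{Construction of the interpolation functions}

\begin{Lemma}[triangularity]\label{lem:tri}
We have $S_F\in\cH$. Moreover $U_{FG}=0$ if $G\prec F$, and $U_{FF}$ is given by \eqref{eq:UFF}.
\end{Lemma}

\begin{proof}
For $u<v$ in $F\cup\{\infty\}$, the pairs $(v,c)\in\Pi_F$ with $c^-=u$ are as many as the edges between $u$ and $v$. By \eqref{eq:theta}, the product defining $S_F$ therefore satisfies \eqref{eq:qp} with $\zeta^\nu$ replaced by $\prod_{(v,c)}(\kappa_{v,c}x_{c^-}/hx_c)^{\nu_v-\nu_{c^-}}$. By the definition of $\kappa_{u,u}$, the two agree on the vectors $1_{F_u}$, which form a basis of $\Z^V$. Hence $S_F\in\cH$.

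Each term of $S_F(x_G)$ arises by substituting $z_v=x_{\phi(v)}$, where $\phi\colon F\to G$ is a bijection preserving colours. The identity map gives \eqref{eq:UFF}. For any other $\phi$, let $c$ be the least element of $F\cup G$ that is not a fixed point of $\phi$. If $c\notin G$, then $F\prec G$. If $c\in G$, then $c=\phi(v)$ with $v>c$, and $c^-$ is $\infty$ or a fixed point. So $(v,c)\in\Pi_F$, and its factor is $\theta(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
First let $\Gamma$ be arbitrary and $\zeta$ generic. If $\Gamma$ is disconnected, take a nonempty $S$ with $\cut(S)=0$. Then \eqref{eq:coef} with $\nu=1_S$ gives $\cH=0$. This applies when $w=0$ and $d\ne0$. Lemma~\ref{lem:exact}, \eqref{eq:r} and lexicographic induction on $(n,|w|)$ now give $\dim\cH\le r$. Lemma~\ref{lem:tri} gives the opposite inequality.

If $\Gamma$ is connected, it follows from Lemma~\ref{lem:window} that $\dim\cW=\dim\cH=r$ for every $\zeta$. When the $U_{FF}$ are nonzero, the functions $E_F=\sum_G(U^{-1})_{FG}S_G$ satisfy $E_F(x_G)=[F=G]$, so they form the Lagrange basis of $\cH$. The sum over chains is the usual expansion of the inverse of a triangular matrix.
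\end{proof}

If $\Gamma$ is disconnected, the same argument gives $r=0$, and $\cW=0$ by definition. So $\dim\cW=r$ in all cases, and $\res$ is always surjective. The map $\res_\theta$ is surjective for all $(x,\zeta)$ when $\Gamma$, $\Gamma'$ and $\Gamma''$ are connected.

\section{Jackson integral of a quiver}\label{sec:3}

In this section $\Gamma$ is connected and $n\ge1$.

\subsection{Convergence and reduction to the window}

Pair the arrows $i\to j$ with the arrows $j\to i$, so that each edge $\{u,v\}$ of $\Gamma$ carries two factors of $\Psi$. Suppose $k=\nu_u-\nu_v\ge0$ and put $y=z_u/z_v$. Let $a$ and $\bar a$ be the parameters of the arrows $u\to v$ and $v\to u$. The contribution of this edge to $\zeta^{-\nu}A_\nu(z)\Psi(zq^\nu)$ is
\begin{equation}\label{eq:edge}
h^k\prod_{j=0}^{k-1}(a-q^jy)\cdot\big(qa/y,\ q^{k+1}\bar ay\big)_\infty .
\end{equation}
The remaining factors $(qp_e)_\infty$ come from loops and are constant. If all $|p_e|\le\rho$, with $\rho>0$, and $z$ stays in a compact set, we obtain
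\[
|A_\nu(z)\Psi(zq^\nu)|\le\mathrm{const}\cdot|\zeta^\nu|\,(\rho|h|)^{\|\nu\|}.
\]
So for every Laurent polynomial $\varphi$, the series $\Lambda_p\varphi$ converges locally uniformly near $\{0\}\times(\C^*)^I$. It lies in $\widetilde\cH$, because $A_{\nu+\nu'}(z)=A_\nu(z)A_{\nu'}(zq^\nu)$.

There is an $\varepsilon>0$ with $|(\chi-\delta,\nu)|\le\frac{1-\varepsilon}2\|\nu\|$ for all $\chi\in X$. Hence, for $\varphi\in\cW$, the series also converges in a neighbourhood of the connected set
\begin{equation}\label{eq:region}
|p_e|\le1\ \text{ for all }e,\qquad|\zeta_i|=|q|^{-\delta_i}\ \text{ for all }i.
\end{equation}

\begin{Lemma}[reduction]\label{lem:red}
Let $\rho\ge1$ and $\chi\in(\delta+\rho Z)\cap\Z^V$. Near $p=0$, $\Lambda_pz^\chi$ is a linear combination of the $\Lambda_pz^{\chi'}$, $\chi'\in X$, with coefficients rational in $(p,\zeta)$. The denominators are products of factors
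\begin{equation}\label{eq:den}
1-h^{\cut(S)\pm2\psi(S)}\zeta^{\pm\gamma}P^\pm_{\gamma,1},\qquad\psi\in(\delta+\rho Z)\cap\Z^V,
\end{equation}
where $S\ne\emptyset$ has $\gamma_i$ points of colour $i$.
\end{Lemma}

\begin{proof}
Apply $\Lambda_p$ to $z^\chi\prod(1-\bar ay)$, the product being over the edges $\{u,v\}$ with $u\in S$, $v\notin S$. Shifting the summation by $1_S$ and using \eqref{eq:edge}, we find that $\Lambda_p$ annihilates
\begin{equation}\label{eq:rel}
z^\chi\Big(\prod(1-\bar ay)-h^{\cut(S)+2\chi(S)}\zeta^\gamma\prod(a-y)\Big).
\end{equation}
The coefficient of $z^\chi$ here is \eqref{eq:den} with $\psi=\chi$ and the upper signs. The shift by $-1_S$ gives the corresponding relation with $y^{-1}$ for $y$ and with the lower signs.

Suppose $\chi\notin X$, and take $\rho>1$ minimal. Call $\nu=\pm1_S$ \emph{tight} for $\chi$ if $(\chi-\delta,\nu)=-\frac\rho2\|\nu\|$. A tight $\nu$ exists. Write $\chi-\delta=\sum t_\mu\mu$ with $|t_\mu|\le\rho/2$, and orient the edges cut by $S$ so that $(\mu,\nu)=1$. Then $t_\mu=-\rho/2$ for all these edges.

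The other exponents in the relation for $\nu$ arise by changing some of these $t_\mu$ to $1-\rho/2$, which lies strictly between $-\rho/2$ and $\rho/2$. So these exponents lie in $\delta+\rho Z$. A vector that is tight for one of them at level $\rho$ cuts no changed edge. It is therefore tight for $\chi$ and different from $\nu$. We conclude by induction on the pair formed by $\rho$ and the number of tight vectors, since only finitely many lattice points are involved.
\end{proof}

\subsection{Difference equations, zeros and poles}

For $N\ge0$, the quotient $G_N=\Psi_p/\Psi_{q^Np}$ is a Laurent polynomial in $z$ and a polynomial in $p$, and
\begin{equation}\label{eq:diff}
\Lambda_p\varphi=\Lambda_{q^Np}(G_N\varphi).
\end{equation}
Reduce the right-hand side to the window and take $N$ large. This continues $\Lambda_p\varphi$ meromorphically to all $(p,\zeta)$, with poles only on the hypersurfaces (c$^\pm$) below, and proves Lemma~\ref{lem:intro}. Define
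\[
D=D_\delta(p,\zeta)=\det\big(\Lambda_0^{-1}\Lambda_p\colon\cW\to\cW\big).
\]

\begin{Proposition}\label{prop:D}
\begin{enumerate}
\item[\rm(1)] $D$ is holomorphic near $p=0$, $D(0,\zeta)=1$, and $D(p,\zeta)/D(qp,\zeta)$ is rational.
\item[\rm(2)] $D$ is holomorphic and nonzero outside the following hypersurfaces, where $j\ge1$:
\begin{enumerate}
\item[\rm(a)] $q^jp_\pi=1$, with $\pi$ a closed walk in $Q$ of positive length;
\item[\rm(b)] $q^jp_ap_\pi p_b=1$, with $a$ an entrance, $b$ an exit and $\pi$ a walk in $Q$ between them;
\item[\rm(c$^\pm$)] $h^l\zeta^{\pm\gamma}P^\pm_{\gamma,1}=1$, with $0\ne\gamma\le d$ and $l\in\Z$.
\end{enumerate}
\item[\rm(3)] Let $\Gamma_0$ be connected. A component of {\rm(c$^\pm$)} with $\gamma=d$ occurs in the divisor of $D$ only if $l>\pm2(\delta,d)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) follows from \eqref{eq:diff} with $N=1$ and Lemma~\ref{lem:red}, after skew-symmetrizing.

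(2) Fix $(p,\zeta)$ outside these hypersurfaces, and let $z\in(\C^*)^V$. We claim that $\Psi_p(zq^\nu)\ne0$ for some $\nu$. Each factor $(qp_ez_v/z_u)_\infty$ with $p_ez_v/z_u=q^k$, $k\in\Z$, imposes the constraint $\nu_u-\nu_v\le k$. Such a system is solvable in integers, by taking shortest path lengths, unless the sum of the $k$ around some simple directed cycle is negative. This is excluded by (a) and (b).

Fix $N$, and let $\Xi$ be the $\C[z^{\pm1}]$-module generated by the functions $\Psi_p(zq^\nu)$. For $\nu$ as in the claim, $\Psi_{q^Np}(z)/\Psi_p(zq^\nu)$ is a rational function that is regular at the given point. Hence the ideal $\{g\mid g\Psi_{q^Np}\in\Xi\}$ has no zero. By the Nullstellensatz, $\Psi_{q^Np}\in\Xi$.

By \eqref{eq:diff}, the rule $\varphi\Psi_{q^{N'}p}\mapsto\Lambda_{q^{N'}p}\varphi$ defines a linear map on $\bigcup_{N'}\C[z^{\pm1}]\Psi_{q^{N'}p}$. It is invariant under $f(z)\mapsto A_\nu(z)f(zq^\nu)$, since this identity holds for small $p$ and continues analytically. Therefore $\Lambda_{q^Np}\C[z^{\pm1}]\subset\Lambda_p\C[z^{\pm1}]$. For large $N$ the left-hand side is all of $\widetilde\cH$. By Lemma~\ref{lem:red}, the $\Lambda_pz^\chi$ with $\chi\in X$ span $\widetilde\cH$, so they form a basis. Taking skew-symmetric parts gives $D\ne0$.

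(3) Inverting $z$ and reversing the arrows exchanges the two signs, so we treat the upper one. Let $Y$ be a component of $h^l\zeta^dP^+_{d,1}=1$, with $l<2(\delta,d)$. Since $\Gamma_0$ is connected, $P^\pm_{\gamma,1}$ involves an arrow of $Q$ unless $\gamma=d$. So a factor \eqref{eq:den} vanishes on $Y$ only if it has the upper signs, $S=V$, and $\cut(V)+2\psi(V)=l$.

Put $\delta_s=\delta+(s,\dots,s)$ for $s\ge0$, excluding the discrete set of $s$ for which $\delta_s$ is not admissible. For $\psi\in\delta_s+\rho Z$ we have
\[
\cut(V)+2\psi(V)\ge2(\delta,d)-(\rho-1)\cut(V),
\]
which exceeds $l$ for a suitable $\rho>1$ independent of $s$. If $s'$ is close enough to $s$, then $\delta_{s'}+Z\subset\delta_s+\rho Z$ and conversely. By Lemma~\ref{lem:red}, both $D_{\delta_s}/D_{\delta_{s'}}$ and its inverse are then regular at a generic point of $Y$. So the order of $D_{\delta_s}$ along $Y$ does not depend on $s$.

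Multiplying $\varphi$ by $\prod_vz_v^N$ shows that $D_{\delta_N}(p,\zeta)=D_\delta(p,q^N\zeta)$ for $N\in\N$. Thus $D$ has the same order along $Y$ as along $Y_N=\{(p,q^N\zeta)\mid(p,\zeta)\in Y\}$. For large $N$, $Y_N$ meets any given neighbourhood of the point $p=0$, $\zeta=(1,\dots,1)$. By (1), the order is zero.
\end{proof}

\section{Recurrence relations}\label{sec:4}

Let $e$ be an entrance and $\bar e$ an exit at the same vertex $i$. We work on the hypersurface
\[
H\colon\qquad p_e=1/x,\quad p_{\bar e}=x\qquad(x\in\C^*).
\]
The primed parameters are obtained by removing $e$ and $\bar e$. For the doubly primed ones we then add an entrance at $j$ with parameter $p_f/x$ for each arrow $f\colon i\to j$ of $Q$, and an exit at $j$ with parameter $xp_f$ for each arrow $f\colon j\to i$ of $Q$. The monomials $p_c$ of paths are unchanged. Put
\[
K=(q)_\infty^2\prod_f(qp_f)_\infty\prod_{a\ne e}(qxp_a)_\infty\prod_{b\ne\bar e}(qp_b/x)_\infty ,
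\]
where $f$, $a$ and $b$ run over the loops, the entrances and the exits at $i$.

\begin{Lemma}[key lemma]\label{lem:key}
Let $\Gamma$ be connected. On $H$ we have
\[
\Lambda_p\,\iota=\iota_\theta\,\Lambda'_{p'}\ \text{ on }\cW',\qquad\res_\theta\Lambda_p=K\,\Lambda''_{p''}\res\ \text{ on }\cW .
\]
\end{Lemma}

\begin{proof}
The set \eqref{eq:region} meets $H$ where $|x|=1$, and there the primed and doubly primed data satisfy \eqref{eq:region} too. So we may compare the series term by term.

The arrows $e$ and $\bar e$ contribute $\prod_k(qz_{i,k}/x,\,qx/z_{i,k})_\infty$ to $\Psi$. Since $(1-y)(qy,q/y)_\infty=\theta(y)$, we have $\Psi\cdot\iota\varphi=\iota_\theta(\Psi'\varphi)$. With \eqref{eq:theta}, this gives the first identity.

At $z_{i,1}=x$, the term with $\nu_{i,1}=m$ contains $(q^{1+m},q^{1-m})_\infty$, which vanishes unless $m=0$. For the remaining terms we use
\[
(\varphi\Psi)|_{z_{i,1}=x}=K\,\Psi''\cdot\res\varphi\cdot\prod_{k\ge2}\theta(z_{i,k}/x)
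\]
together with \eqref{eq:theta}.
\end{proof}

We define $C$ and $R$ by \eqref{eq:C} and \eqref{eq:R} whether or not $\Gamma$ is connected.

\begin{Lemma}\label{lem:Crec}
On $H$ we have $C=C'C''\big(K/(q)_\infty\big)^{r''}$. If $e$ is the least path and $x=x_e$, then
\[
R=R'R''(q)_\infty^{r''}L,\qquad L=\prod_{F\in\cF(d)}\ \prod_{v\in F,\ v\sim e,\ v\ne e}(qx_v/x,\ qx/x_v)_\infty .
\]
\end{Lemma}

\begin{proof}
We have $l'_\beta=l''_\beta=l_\beta-\beta_i$, and
\begin{align*}
h^{l'_\beta}\zeta'^\beta&=x^{\beta_i}h^{l_\beta}\zeta^\beta, &
P'^{\pm}_{\beta,k}&=x^{\mp\beta_i}P^\pm_{\beta,k},\\
\zeta''^\beta&=x^{-(M\beta)_i}\zeta'^\beta, &
P''^{\pm}_{\beta,k}&=x^{\pm(M\beta)_i}P'^{\pm}_{\beta,k}.
\end{align*}
So the two arguments in \eqref{eq:C} are the same for all three sets of data. Their exponents add up by \eqref{eq:r} for $d-k\beta$. In the same way, the theta factor of $G$ in $R$ is that of $G$ in $R'$ if $e\notin G$, and that of $G\setminus\{e\}$ in $R''$ if $e\in G$. The other factors of $R$ that are missing from $R'R''$ are those with $c=e$ or $v=e$. They give $L$ and $(q)_\infty^{r''}$.

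It remains to treat $\cN$. Let $\cN_F$ be the factor of $F$ in \eqref{eq:N}. For a path $c$ of colour $i$ write $\langle c\rangle=(qxp_c)_\infty$. If $e\notin F$, then
\begin{equation}\label{eq:N1}
\cN_F=\cN'_F\prod_{v\in F,\ v\sim e}\langle v\rangle .
\end{equation}
Now let $e\in F$. The factors of $\cN_F$ that do not occur in $\cN''_{F\setminus\{e\}}$ are $\prod_{b\ne\bar e}(qp_b/x)_\infty$ and the $\langle c\rangle$, where $c$ has colour $i$ and either lies in $F$, or lies in $\partial F$ and descends from $e$. Conversely, the new exits contribute to $\cN''_{F\setminus\{e\}}$ the factors $\langle c\rangle$ with $c^-\in F\setminus\{e\}$. The factors $\langle c\rangle$ with $c^-\in\{\infty,e\}$, together with $\prod_{b\ne\bar e}(qp_b/x)_\infty$, make up $K/(q)_\infty$. Hence
\begin{equation}\label{eq:N2}
\cN_F=\cN''_{F\setminus\{e\}}\,\frac K{(q)_\infty}\prod_c\langle c\rangle^{-1},
\end{equation}
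where $c\in\partial F$ has colour $i$ and does not descend from $e$.

Given such a pair $(F,c)$, replace every path $e\pi\in F$ by $c\pi$, including the case of empty $\pi$. We obtain a forest $F^*\in\cF(d)$ that contains $c$ and not $e$. This is a bijection onto the pairs $(F^*,v)$ occurring in \eqref{eq:N1}. So the extra factors in \eqref{eq:N1} and \eqref{eq:N2} cancel in the product over all forests.
\end{proof}

When the last entrance is removed, $\res_\theta$ can degenerate. The next two lemmas measure this.

\begin{Lemma}\label{lem:unframed}
Let $w=0$, $d\ne0$, and let $\Gamma_0$ be connected. For every $\zeta$,
\[
\dim\cH=\sum_{k\beta=d}\eta_\beta^{k-1}\,\Omega_\beta\,\big[h^{(k-1)\sigma(\beta)}\zeta^\beta\in q^\Z\big].
\]
\end{Lemma}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\begin{Lemma}\label{lem:last}
Let $w=\epsilon_i$ and let $\Gamma_0$ be connected. Take the determinant of $\res_\theta\colon\cH\to\cH''$ in the bases given by Lemma~\ref{lem:window}. Then $C'\det\res_\theta$ is a holomorphic function of $(x,\zeta)$ without zeros.
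\end{Lemma}

\begin{proof}
The graphs $\Gamma$ and $\Gamma''$ are connected and $r'=0$, so the determinant makes sense. We have
\[
1/C'=\prod_{k\beta=d}\theta\big(h^{l'_\beta}\zeta'^\beta\big)^{\eta_\beta^{k-1}\Omega_\beta},\qquad l'_\beta\equiv(k-1)\sigma(\beta)\pmod2 .
\]
The divisors of $1/C'$ and $\det\res_\theta$ lie in $\{\zeta'^d\in q^\Z\}$, to which the curves $\varepsilon\mapsto\exp(\varepsilon)\zeta$ are transversal. On such a curve, $1/C'$ has order $\dim\cH'$ at $\varepsilon=0$, by Lemma~\ref{lem:unframed}. The kernel of $\res_\theta$ at $\varepsilon=0$ also has dimension $\dim\cH'$.

If $\det\res_\theta$ had a larger order, the Smith normal form would give a holomorphic family $f_\varepsilon$ with $f_0\ne0$ and $\res_\theta f_\varepsilon\equiv0$ modulo $\varepsilon^2$. As in Lemma~\ref{lem:exact}, $f_\varepsilon\equiv\iota_\theta g$, where $g=g_0+\varepsilon g_1$ is holomorphic and satisfies the primed condition \eqref{eq:qp} modulo $\varepsilon^2$. Since $B'1_V=0$, each Laurent coefficient of $g$ satisfies
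\[
\big(1-\exp(n\varepsilon)\,\zeta'^dq^{\chi(V)}\big)g_\chi\equiv0\pmod{\varepsilon^2}.
\]
The first factor has at most a simple zero. Hence $g_0=0$, a contradiction.
\end{proof}

\section{Evaluation of the determinant}\label{sec:5}

\begin{Proposition}\label{prop:DC}
If $\Gamma$ is connected, then $D=C$.
\end{Proposition}

\begin{proof}
We use induction on $n$, and first dispose of two cases.

If $Q$ is the disjoint union of two quivers, then $\Lambda_p$ is a tensor product, and $D=D_1^{r_2}D_2^{r_1}$. The product $C$ splits in the same way, because $\Omega_\beta=0$ when the support of $\beta$ is disconnected.

If $Q$ is one vertex without loops and $n\ge2$, then $\Lambda_p$ is the $n$th exterior power of the map for $n=1$. Thus $D$ is the $\binom{w-1}{n-1}$th power of the determinant for $n=1$. The same holds for $\cN$. It also holds for $C$, because $\Omega_\beta=[\beta=1]$, $\eta_1=-1$, $P^\pm_{1,k}$ does not depend on $k$, and $\sum_{k\ge1}(-1)^{k-1}\binom w{n-k}=\binom{w-1}{n-1}$.

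In all other cases $\Gamma_0$ is connected. Then $\Gamma$ and $\Gamma''$ are connected for every $w\ne0$. We fix $d$, let $w$ vary, and put $\cE_w=D/C$ for $w\ne0$ and $\cE_0=1$. By a \emph{unit} we mean a holomorphic function without zeros. Note that $C$ has the three properties in Proposition~\ref{prop:D}, so $\cE_w$ has them too.

\smallskip\noindent
\emph{Step 1: if $\cE_w$ is a unit, then $\cE_w=1$.}
The function $\cE_w(p,\zeta)/\cE_w(qp,\zeta)$ is rational and is a unit. So it does not depend on $p$, and it equals $1$. Hence $\cE_w(p,\zeta)=\lim_{N\to\infty}\cE_w(q^Np,\zeta)=1$.

\smallskip\noindent
\emph{Step 2: for every choice of $e$ and $\bar e$,}
\begin{equation}\label{eq:Erec}
\cE_w|_H=\mathrm{unit}\cdot\cE_{w'}(p',\zeta').
\end{equation}
If $w'\ne0$, both sequences in Lemma~\ref{lem:exact} are short exact for all $(x,\zeta)$. Lemma~\ref{lem:key} then gives $D|_H=\mathrm{unit}\cdot D'D''K^{r''}$. If $w'=0$, Lemmas~\ref{lem:key} and~\ref{lem:last} give the same formula with $C'$ in place of $D'$. Now use $D''=C''$, which holds by induction, and Lemma~\ref{lem:Crec}.

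\smallskip\noindent
\emph{Step 3: if all $w_j\ge2$, the divisor of $\cE_w$ has no component of type {\rm(b)}.}
Consider $Y=\{q^jp_ap_\pi p_b=1\}$. Choose $e=a$ and $\bar e\ne b$, and use $(x,p',\zeta')$ as coordinates on $H$. Then $Y\cap H$ is the prime divisor $x=q^jp_\pi p_b$. The equations of types (a) and (c$^\pm$) become independent of $x$ on $H$, as in the proof of Lemma~\ref{lem:Crec}. No other hypersurface of type (b) contains $Y\cap H$. So the order of $\cE_w$ along $Y$ is the order of $\cE_w|_H$ along $Y\cap H$. This is zero by \eqref{eq:Erec}, since $\cE_{w'}$ does not depend on $x$.

\smallskip\noindent
\emph{Step 4: if all $w_j\ge2$, then $\cE_w$ is a unit.}
Pair all entrances with exits at the same vertices, and let $H_0$ be the locus where $p_ep_{\bar e}=1$ for every pair. By repeated use of \eqref{eq:Erec}, $\cE_w|_{H_0}$ is a unit. So it suffices to show that distinct components of the divisor of $\cE_w$ cut out distinct prime divisors on $H_0$.

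Each component has the form $y=\mathrm{const}$, with $y$ a primitive monomial. For type (a), $y$ involves only arrows of $Q$, and restriction does not change it. For type (c$^\pm$) we have $y=\zeta^{\pm\beta}P^\pm_{\beta,k}$, with $\gamma=k\beta$ and $\beta$ primitive. Let $\zeta_0$ be the value of $\zeta$ after all deletions. On $H_0$, this $y$ becomes a constant times $\zeta_0^{\pm\beta}$ times the part of $P^\pm_{\beta,k}$ that involves arrows of $Q$. This monomial is again primitive, and it determines $y$.

Two restrictions can therefore coincide only if their monomials are inverse to each other. All exponents of the $p_e$ are nonnegative and $\Gamma_0$ is connected. So this requires one component of type (c$^+$) and one of type (c$^-$), both with $\gamma=d$. By property (3) of Proposition~\ref{prop:D}, they lie in
\[
|\zeta^dP^+_{d,1}|>|q|^{-(\delta,d)}\qquad\text{and}\qquad|\zeta^{-d}P^-_{d,1}|>|q|^{(\delta,d)}
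\]
respectively. These sets are disjoint on $H_0$, where $P^+_{d,1}P^-_{d,1}=1$.

\smallskip
Thus $\cE_w=1$ whenever all $w_j\ge2$. By \eqref{eq:Erec} and Step~1, $\cE_w=1$ implies $\cE_{w'}=1$. Hence $\cE_w=1$ for every $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Put $T=\det(\J{\varphi_j}{x_F})\big/\det(\varphi_j(x_F))$, which does not depend on the basis. Put $T=1$ if $r=0$. We prove $T=CR$ for all $\Gamma$, together with the last assertion of the theorem, by lexicographic induction on $(n,|w|)$.

Suppose that $\Gamma$ is disconnected. Then $r=0$, and $Q$ has a component $I_1$ on which $w$ vanishes. No forest contains a path with colour in $I_1$. So a pair $(\beta,k)$ contributes to $C$ or $R$ only if $k\beta$ is the restriction of $d$ to $I_1$. In that case $P^\pm_{\beta,k}=\xi_{G,\beta}=1$, and $CR=1$.

Suppose that $\Gamma$ is connected. Let $e$ be the least path and put $x=x_e$. Choose a basis of $\cW$ formed by the image under $\iota$ of a basis of $\cW'$ and by lifts of a basis of $\cW''$. The former functions vanish at the points $x_F$ with $e\in F$. So the matrix $(\varphi_j(x_F))$ is block triangular. Its determinant is, up to sign, the product of the primed and doubly primed determinants with
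\begin{equation}\label{eq:lin}
\prod_{F\in\cF(d)}\ \prod_{v\in F,\ v\sim e,\ v\ne e}(1-x_v/x).
\end{equation}
The maps $\iota$ and $\res$ form a short exact sequence for every $x\in\C^*$. So the lifts can be chosen over $\C[x^{\pm1}]$, and the change to a fixed basis has determinant a constant times a power of $x$. This proves the last assertion.

By Proposition~\ref{prop:DC},
\[
\det\big(\J{\varphi_j}{x_F}\big)=C\det\big((\Lambda_0\varphi_j)(x_F)\big).
\]
Hence $T/C$ does not depend on $p$, and we may compute it on $H$. There Lemma~\ref{lem:key} shows that $(\J{\varphi_j}{x_F})$ is block triangular too. Its determinant factors in the same way, with $\theta(x_v/x)$ in place of $1-x_v/x$ in \eqref{eq:lin} and with an extra factor $K^{r''}$. By induction and Lemma~\ref{lem:Crec},
\[
T=T'T''K^{r''}L=C'C''R'R''K^{r''}L=CR .\qedhere
\]
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:unframed}}\label{app}

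For $n=1$, condition \eqref{eq:qp} is $f(z)=\zeta f(qz)$ and $\Omega_d=1$, so the lemma is clear. Let $n\ge2$. Then all entries of $\lambda=Md$ are positive.

\subsection{Reduction to periodic sequences}

For a positive integer vector $\beta$ proportional to $d$, let $\cX(\beta)$ be the set of families $\chi=(\chi_i)_{i\in I}$ of strictly increasing maps $\Z\to\Z$ such that
\[
\chi_i(l+\beta_i)=\chi_i(l)+(M\beta)_i .
\]
The group $\Z^I$ acts on it by $(\gamma\chi)_i(l)=\chi_i(l+\gamma_i)-(M\gamma)_i$. This action preserves the degree $\deg_\beta\chi=\sum_i\sum_{l=1}^{\beta_i}\chi_i(l)$.

If $\gamma$ fixes $\chi\in\cX(d)$, comparison of slopes gives $\bar B\gamma=0$, where $\bar B_{ij}=\lambda_i[i=j]-d_im_{ij}$. The matrix $(\bar B_{ij}d_j)$ is the Laplacian of a connected graph on $I$ with weights $m_{ij}d_id_j$. So $\gamma$ is proportional to $d$. The stabilizer of $\chi$ is therefore $\Z\beta$ for some $\beta$ with $k\beta=d$. In this case $\chi\in\cX(\beta)$ and
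\begin{equation}\label{eq:deg}
\deg_d\chi=k\deg_\beta\chi+\tbinom k2\sigma(\beta).
\end{equation}
Let $a(\beta,m)$ be the number of orbits in $\cX(\beta)$ with stabilizer $\Z\beta$ and degree $m$. We put $a(\beta,m)=0$ for $m\notin\Z$.

By \eqref{eq:coef} and skew-symmetry, $\cH$ has a basis indexed by certain orbits of $\fS\ltimes\Z^V$ on exponents, where $\nu$ acts by adding $B\nu$. An orbit occurs exactly when its stabilizer multiplies $f_\chi$ by $1$. The resulting series converge, because $B$ is positive definite modulo $1_V$. All these orbits satisfy $\zeta^dq^{\chi(V)}=1$, so there are finitely many.

If the coordinates of $\nu$ of each colour sum to zero, then $(B\nu)_{i,l}=\lambda_i\nu_{i,l}$. These $\nu$ and $\fS$ generate a product of affine symmetric groups, with quotient $\Z^I$. A reflection of this subgroup that fixes $\chi$ multiplies $f_\chi$ by $-1$. Every other orbit of the subgroup is free, and has one representative with
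\[
\chi_{i,1}<\dots<\chi_{i,d_i}<\chi_{i,1}+\lambda_i\qquad(i\in I).
\]
Extending periodically, we identify these representatives with $\cX(d)$.

For $0\le\beta\le d$ let $S=\{(i,l)\mid l\le\beta_i\}$. The exponent $\chi+B1_S$ is a cyclic rearrangement, within each colour, of $\beta\chi$. So the quotient $\Z^I$ acts as above, and
\[
f_{\beta\chi}=(-1)^{\sum_i\beta_i(d_i-\beta_i)}\,\zeta^\beta q^{\chi(S)}(-h)^{(\beta,M(d-\beta))}f_\chi .
\]
Taking for $\beta$ the generator of the stabilizer, we obtain
\begin{equation}\label{eq:dimH}
\dim\cH=\sum_{k\beta=d}\ \sum_{m\in\Z}a(\beta,m)\,\big[\eta_\beta^{k-1}h^{(k-1)\sigma(\beta)}q^m\zeta^\beta=1\big].
\end{equation}

\subsection{Counting the orbits}

Let $A(m)$ be the number of orbits of degree $m$ in $\cX(d)$, an orbit with stabilizer $\Z d/k$ being counted with weight $1/k$. By \eqref{eq:deg},
\begin{equation}\label{eq:A1}
A(m)=\sum_{k\beta=d}\frac1k\,a\Big(\beta,\frac{m-\binom k2\sigma(\beta)}k\Big).
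\end{equation}
We compute $A(m)$ in a second way. Send $\chi$ to the vector $y\in\Z^I$ with $y_i=\sum_{l=1}^{d_i}\chi_i(l)$. The action of $\gamma$ adds $\bar B\gamma$ to $y$. Let $g=\gcd(d_i)$. The group $\ker\bar B/\Z d$ has order $g$ and acts on each fibre. The fibre over $y$ has $\prod_ib_i(y_i)$ elements, where $b_i(y_i)$ counts the $d_i$-element subsets of $\Z/\lambda_i$ with sum $y_i$. Hence
\[
A(m)=\frac1g\sum_y\prod_ib_i(y_i),
\]
summed over the vectors $y$ with $\sum_iy_i=m$, modulo $\bar B\Z^I$. By the matrix-tree theorem, the minors of size $|I|-1$ of $\bar B$ are $\pm\tau(d)d_j/\prod_id_i$. So the number of such $y$ is $g\,\tau(d)/\prod_id_i$.

For a $\lambda_i$th root of unity $\omega$ of order $o$ we have $\prod_{j\bmod\lambda_i}(1+u\omega^j)=(1-(-u)^o)^{\lambda_i/o}$. Therefore
\[
b_i(y_i)=\frac1{\lambda_i}\sum_{\omega^{\lambda_i}=\omega^{d_i}=1}\omega^{-y_i}(-1)^{d_i+d_i/o}\binom{\lambda_i/o}{d_i/o}.
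\]
Each character $\prod_i\omega_i^{-y_i}$ that arises is trivial on $\bar B\Z^I$. Its sum over $y$ vanishes unless all $\omega_i$ are equal. Let $\overline\Omega_\gamma$ denote either side of \eqref{eq:DT}. Since $\tau$ is homogeneous of degree $2(|I|-1)$, we get
\begin{align*}
A(m)&=\sum_{\omega^g=1}\omega^{-m}(-1)^{n+n/o}\,\frac{\overline\Omega_{d/o}}{o^2}\\
&=\sum_{k\beta=d}\frac{\Omega_\beta}{k^2}\sum_{\omega^k=1}\omega^{-m}(-1)^{(k+k/o)|\beta|}\,\eta_\beta^{k/o-1}.
\end{align*}
The sign in the inner sum equals $\eta_\beta^{k-1}\omega^{\binom k2\sigma(\beta)}$. Indeed, for odd $k$ both are $1$, and for even $k$ we have $(-1)^{k/o}=\omega^{k/2}=\omega^{\binom k2}$. Thus
\begin{equation}\label{eq:A2}
A(m)=\sum_{k\beta=d}\frac{\eta_\beta^{k-1}\Omega_\beta}k\,\big[m\equiv\tbinom k2\sigma(\beta)\bmod k\big].
\end{equation}

Equations \eqref{eq:A1} and \eqref{eq:A2}, for $d$ and all its divisors, determine the numbers $a(\beta,m)$ recursively. The solution, for $m\in\Z$, is
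\begin{equation}\label{eq:a}
a(\beta,m)=
\begin{cases}
\Omega_\beta-\Omega_\gamma&\text{if }\beta=2\gamma,\ \gamma\in\N^I,\ \eta_\gamma=-1\text{ and }m\equiv\sigma(\gamma)\bmod2,\\
\Omega_\beta&\text{otherwise.}
\end{cases}
\end{equation}
To check this, let $d=k\gamma$ with $k$ even and $\eta_\gamma=-1$. The correction at $\beta=2\gamma$ contributes $-\frac2k\Omega_\gamma\,[m\equiv\frac k2\sigma(\gamma)\bmod k]$ to \eqref{eq:A1}. This changes the coefficient $1/k$ of $\Omega_\gamma$ into $-1/k$, as \eqref{eq:A2} requires.

Finally, insert \eqref{eq:a} into \eqref{eq:dimH}. For $d=k\gamma$ as above put $u=h^{(k-1)\sigma(\gamma)}\zeta^\gamma$. The terms containing $\Omega_\gamma$ are
\[
\Omega_\gamma\big([-u\in q^\Z]-[u^2\in q^{2\Z}]\big)=-\Omega_\gamma\,[u\in q^\Z].
\]
All other terms have $\eta_\beta^{k-1}=1$ and already have the required form. This proves the lemma.

Formula \eqref{eq:a}, applied to the support of $\beta$, also shows that $\Omega_\beta\in\N$. The only connected support not covered is a single vertex without loops, where $\Omega_\beta=[\beta=1]$ by \eqref{eq:DT}.

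\end{document}
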